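# Purity and Distance in the Full Cluster Complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Galashin measure the incompatibility of two cluster variables by the least number of variables in which two clusters containing them differ. By means of a purity theorem, they computed this number for generic pairs of Plücker coordinates, under the restriction that both clusters consist of Plücker coordinates. We remove the restriction. In every skew-symmetrizable cluster algebra, the cluster variables compatible with an arbitrary given set form a pure domain. We then compute the unrestricted cluster distance between any two Plücker coordinates of any Grassmannian. For pairs with four runs we also find the distance in the full exchange graph. It is linear in the length of the shortest run, although square moves need a cubic number of steps.

## 1. Introduction

The purity conjecture of Leclerc and Zelevinsky [LZ], proved in [OPS] and [DKK], says that maximal weakly separated collections all have the same size. By [Sc, OPS], the maximal collections of $k$-subsets are the clusters of $\mathrm{Gr}(k,n)$ that consist of Plücker coordinates. Farber and Galashin [FG] defined a distance between cluster variables in any cluster algebra. They evaluated its restriction to Plücker clusters for *balanced* pairs $I,J$, by proving that the sets weakly separated from both $I$ and $J$ form a pure domain. This purity fails for some other pairs. For pairs with four runs they also solved the problem of Farber and Postnikov [FP], which asks for the least number of square moves leading from $I$ to $J$.

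Most Grassmannians have infinitely many clusters, and only finitely many of these consist of Plücker coordinates. We answer the distance question with all clusters allowed. Purity then holds without any hypothesis, in every skew-symmetrizable cluster algebra, and the distance between two Plücker coordinates has a closed formula.

Section 2 gives the definitions and Section 3 the results. Section 4 collects background, and Section 5 proves the purity theorem. Sections 6–8 develop the tools for the distance formula, which is proved for reduced pairs in Section 9. Section 10 treats the remaining pairs and the mutation distance.

Several ideas come from earlier work. The purity proof combines the projection theorem of Cao and Li [CL] with a rank count in the spirit of [DK, ZZ]. The moves of Section 7 are cyclic versions of the moves on double wiring diagrams [FZ] and weaves [CGGLSS]. The Hankel seeds of Section 10 are those of [GSV2], and the mutation sequence used there is the Baxter sequence of Schrader and Shapiro [SS].

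## 2. Preliminaries

Cluster variables are non-frozen unless stated otherwise. Two of them are *compatible* if they lie in a common cluster. A set of cluster variables is a *pure domain* if its maximal pairwise compatible subsets all have the same size, called its *rank*. Write $S^\perp$ for the set of cluster variables compatible with every element of $S$.

**Definition 2.1.** Let $T\ni x$ and $T'\ni y$ range over all clusters. The *cluster distance* $\mathbf d(x,y)$ is the minimum of $|T\setminus T'|$. The *mutation distance* $\mathbf D(x,y)\ge\mathbf d(x,y)$ is the minimum number of mutations from $T$ to $T'$.

We write $\mathbf d(I,J)$ for $\mathbf d(\Delta_I,\Delta_J)$, and likewise for $\mathbf D$. The versions of [FG], which allow only Plücker clusters and square moves, are denoted by $d$ and $D$.

Let $I,J\subset[n]$ have equal size. Discarding the elements outside their symmetric difference gives complementary subsets of $[2k]$. These cut the circle into *runs* $P_1,\dots,P_{2u}$, which belong alternately to $I$ and $J$. Put $p_l=|P_l|$. The sets are weakly separated exactly when $u\le1$, and then all four distances vanish. The pair is *balanced* if $p_i+p_j<k$ for all $i\ne j$. For balanced pairs, [FG] proves
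$$d(I,J)=(k-1)^2-\sum_l\binom{p_l}2. \tag{2.1}$$

**Example 2.2.** In $\mathrm{Gr}(3,6)$ one has $d(124,356)=2$. However, $\Delta_{124}\Delta_{356}-\Delta_{123}\Delta_{456}$ is a cluster variable, and $\Delta_{124}$ and $\Delta_{356}$ are exchanged in a cluster containing it. So $\mathbf d(124,356)=1$.

## 3. Main results

**Theorem 3.1.** *For any set $S$ of cluster variables of a skew-symmetrizable cluster algebra $\mathcal A$, the domain $S^\perp$ is pure.*

**Corollary 3.2.** *If $Z$ is any maximal compatible subset of $\{x,y\}^\perp$, then $\mathbf d(x,y)=\operatorname{rk}\mathcal A-|Z|$. In particular, freezing a compatible subset of $\{x,y\}^\perp\setminus\{x,y\}$ does not change $\mathbf d(x,y)$.*

**Definition 3.3.** If two runs satisfy $p_i+p_j=k+e$ with $e>0$, shorten both by $e$, which replaces $k$ by $k-e$. Repeat this as long as possible. The resulting pair is *reduced*. Two of its runs are *tight* if $p_i+p_j=k$.

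No run disappears in this process, and balanced pairs are already reduced.

**Theorem 3.4.** *Let $I,J$ be any pair with at least six runs, and let $k,p_1,\dots,p_{2u}$ refer to its reduction. Let $m$ be the number of distinct residues of $p_1,\ p_1+p_2,\ \dots,\ p_1+\dots+p_{2u}$ modulo $k$. Let $h$ be the number of tight pairs of non-adjacent runs. Then*
$$\mathbf d(I,J)=k^2+k+1-\sum_lp_l^2-m-h .$$

**Theorem 3.5.** *If $I,J$ have four runs, the shortest of length $p$, then*
$$\mathbf d(I,J)=\mathbf D(I,J)=2p-1 .$$

These two theorems give $\mathbf d$ for every pair of Plücker coordinates. For a balanced pair, (2.1) exceeds $\mathbf d$ by $\sum\binom{p_l}2-(k-m)$. For example, the runs $(1,2,2,2,3,2)$ give $d=18$ and $\mathbf d=12$. For four runs of length $p$, [FG] gives $D=(2p^3+p)/3$, while $\mathbf D=2p-1$.

**Remark 3.6.** For six or more runs we do not determine $\mathbf D$ or $D$. Theorem 3.4 gives only a lower bound for them.

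## 4. Further notation and background

### 4.1. Cluster algebras

We use the following facts about skew-symmetrizable cluster algebras.

* **(C1)** Pairwise compatible variables lie in a common cluster. The clusters containing a compatible set $Z$ are the clusters of the algebra obtained by freezing $Z$ [CL].
* **(C2)** For any initial seed, the $g$-vectors realize the cluster complex as a simplicial fan [GHKK].
* **(C3)** Suppose the initial cluster contains $Z$, and let $\pi$ forget the coordinates indexed by $Z$. Then $\pi$ maps the cones of the clusters containing $Z$ to the $g$-vector fan of the algebra with $Z$ frozen. It maps the cone of every other cluster into a single cone of that fan [CL].
* **(C4)** In a seed containing $z$, a cluster variable $x$ is a monomial times $F_x(\hat y)$, where $F_x(0)=1$. It is compatible with $z$ if and only if $F_x$ does not involve $\hat y_z$ [FGy].

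### 4.2. Positroid varieties

For a bounded affine permutation $f$, let $\Pi_f$ be the cone over its open positroid variety. Its points are sequences $v_1,\dots,v_n\in V=\mathbb C^k$, taken modulo $\mathrm{SL}(V)$, with
$$f(i)=\min\{j\ge i: v_i\in\operatorname{span}(v_{i+1},\dots,v_j)\}.$$
The mirror image of this formula gives $f^{-1}$. We have $\dim\Pi_f=k(n-k)-\ell(f)+1$.

The necklace set $\Gamma_j=\{f(a):a<j\le f(a)\}$, read modulo $n$, is the lexicographically first basis starting from $j$. Call $K$ *admissible* if, for every $j$, the set $\Gamma_j\setminus K$ precedes $K\setminus\Gamma_j$ in the cyclic order starting at $j$.

* **(P1)** The ring $\mathbb C[\Pi_f]$ is a cluster algebra with invertible frozen variables $\Delta_{\Gamma_j}$. Each maximal weakly separated collection of admissible sets labels the faces of a reduced plabic graph and is an extended cluster. Its seed is part of a seed of the Grassmannian and has no multiple arrows. Admissible sets are compatible exactly when they are weakly separated [OPS, GL, Sc].
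* **(P2)** The edge weights of a reduced plabic graph parametrize a cluster torus whose variables are indexed by the faces. For an internal face, $\hat y$ is the alternating product of the weights around it. Rescaling the variable of that face rescales those weights inversely, up to an overall scalar determined by the number of its sides. This is [MS, Theorem 7.1] combined with the quasi-cluster property of the twist [Pr, CLSW].
* **(P3)** Let $E_{ab}$ be the derivation that adds $v_a$ to $v_b$. The standard Poisson bracket $\{\varphi,\psi\}=\sum_{a,b}\operatorname{sgn}(b-a)\,E_{ab}\varphi\,E_{ba}\psi$ restricts to $\Pi_f$. Put $\partial_\varphi=\{\log\varphi,\cdot\}$. Extended clusters are log-canonical, with integer constants. Within a seed, $\partial_z\hat y_x=0$ for $x\ne z$, and $\partial_z\hat y_z$ is a nonzero multiple of $\hat y_z$. See [GSV1, JKS2] for the Grassmannian; the statement passes to $\Pi_f$ by (P1).

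By (P2), the $\hat y$'s are independent and generate the functions invariant under rescaling the $v_i$. Hence $\partial_z$ is tangent to these rescalings when $z$ is frozen.

For a compatible set $Z$, let $\Pi_Z\subset\Pi_f$ be the locus where its elements are nonzero. A *unit* is an invertible regular function on $\Pi_Z$. A unit is a monomial in every cluster containing $Z$, so it is a scalar times a Laurent monomial in $Z$ and the frozen variables. We write $\varphi\doteq\psi$ if $\varphi/\psi$ is a unit.

**Lemma 4.1.** *Let $T\supset Z$ be a cluster and $x\in T\setminus Z$. Let $m_1,m_2$ be coprime monomials in $T\setminus(Z\cup\{x\})$ such that some variable has exponent one in $m_1m_2$. Let $\varepsilon_1,\varepsilon_2$ be units. If $x'=(\varepsilon_1m_1+\varepsilon_2m_2)/x$ is regular on $\Pi_Z$, then $x'$ is a unit times the mutation of $x$, and $\varepsilon_1m_1/\varepsilon_2m_2=\hat y_x^{\pm1}$.*

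*Proof.* The function $x'$ is Laurent in the mutated cluster, so the exchange binomial divides $\varepsilon_1m_1+\varepsilon_2m_2$. The latter is irreducible because its exponent vector is primitive. So the two binomials differ by a monomial. Neither is divisible by a variable of $T\setminus Z$, so this monomial is a unit. ∎

**Lemma 4.2.** *Let $z\in Z$ and let $x$ be a cluster variable. If $\partial_zx/x$ is regular on $\Pi_Z$, or if $x$ divides a nonzero regular eigenfunction of $\partial_z$, then $x$ is compatible with $z$.*

*Proof.* Factors of an eigenfunction are eigenfunctions, so the second hypothesis implies the first. In a seed containing $Z$, the first hypothesis says that $F_x$ divides $\hat y_z\,\partial F_x/\partial\hat y_z$. By comparing Newton polytopes, the quotient is constant. By comparing constant terms, it is zero. Apply (C4). ∎

### 4.3. Modules

Let $n=2k$. The category of [JKS1] consists of representations $Y$ of the doubled $n$-cycle that are free over $\mathbb C[[t]]$. The arrows $x_a,y_a$ across edge $a$ satisfy $xy=yx=t$ and $x^k=y^k$. Each $Y$ has a character $\Psi_Y$ of degree $\operatorname{rk}Y$ in the Plücker ring. Its degree in $v_a$ is the rank of $x_a$ on $\bar Y=Y/tY$.

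* **(M1)** Cluster variables are characters of rigid indecomposable modules. The group $\operatorname{Ext}^1$ vanishes on compatible pairs and has dimension one on exchange pairs [JKS1].
* **(M2)** If $Y$ is the module of $z$ and $\operatorname{Ext}^1(Y,Y')=0$, then in any seed containing $z$ the character $\Psi_{Y'}$ is a monomial times a polynomial in the $\hat y_x$ with $x\ne z$ [JKS3].
* **(M3)** The dual semicanonical basis consists of characters. The kernel of the Chevalley operator $e_a$ is spanned by those basis elements whose modules have no top at the vertex between edges $a$ and $a+1$ [Lu, JKS3].

On $\bar Y$ we have $\operatorname{im}x_a=\ker y_a$ and $\operatorname{im}y_a=\ker x_a$. By [BR], $\bar Y$ is a sum of string and band modules, and these equalities exclude strings. A band module is given by a Jordan block and a periodic word $\sigma\colon\mathbb Z\to\{0,1\}$, taken up to shifts by $n$. The letter $\sigma_j$ is $1$ if $x$ acts across edge $j$, and $0$ if $y$ does. Periods are always taken to be multiples of $n$, and a block of size $q$ counts as $q$ copies of the word. The word of $\Delta_K$ is the indicator function of $K$.

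A *cycle* consists of a word $\sigma$ of $\bar Y$, a word $\tau$ of $\bar Y'$, and a relative shift by a multiple of $n$, read over a common period. By [Kr], each cycle contributes to $\dim\operatorname{Hom}(\bar Y,\bar Y')$ half the number of sign changes among the nonzero terms $\sigma_j-\tau_j$. The only further contribution is at most $1$ for each cycle with $\sigma=\tau$.

Multiplication by $t$ on $Y'$ gives a long exact sequence, from which
$$\dim\operatorname{Hom}(\bar Y,\bar Y')=\operatorname{rk}Y\cdot\operatorname{rk}Y'+\dim\ker\big(t\mid\operatorname{Ext}^1(Y,Y')\big). \tag{4.1}$$
As $\operatorname{Ext}^1$ has finite length, the last term vanishes only if $\operatorname{Ext}^1$ does.

## 5. Proof of Theorem 3.1

Let $Z$ be a maximal compatible subset of $S^\perp$. Choose an initial cluster containing $Z$, and let $\pi$ be as in (C3). We claim that $\pi(g_x)=0$ for every $x\in S^\perp$.

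By (C2) and (C3), the vector $\pi(g_x)$ lies in the relative interior of a unique cone of the projected fan. Let $R$ be the set of cluster variables spanning that cone. It is disjoint from $Z$, and $Z\cup R$ is compatible.

Fix $s\in S$ and a cluster $T$ containing $x$ and $s$. By (C3), there is a cluster $T'\supset Z$ whose projected cone contains the projected cone of $T$. Then $R\subset T'$. Since $s$ is compatible with $Z$, either $s\in Z$ or $\pi(g_s)$ spans a ray of the projected fan. In both cases $s\in T'$. So $R$ is compatible with every $s\in S$. Maximality of $Z$ gives $R=\varnothing$, which proves the claim.

The $g$-vectors of any compatible subset of $S^\perp$ are thus linearly independent elements of $\ker\pi$. So there are at most $|Z|$ of them. This holds for every maximal $Z$, so $S^\perp$ is pure. ∎

Corollary 3.2 follows. If $x\in T$ and $y\in T'$, then $T\cap T'\subset\{x,y\}^\perp$. Conversely, $Z\cup\{x\}$ and $Z\cup\{y\}$ extend to clusters by (C1).

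The sets $K$ with $I\cap J\subset K\subset I\cup J$ and $|K|=|I|$ form a positroid whose cluster algebra is that of $\mathrm{Gr}(k,2k)$. By (P1), this algebra is obtained from the ambient one by freezing. So by Corollary 3.2, **we assume from now on that $I,J$ are complementary in $[2k]$, that $u\ge2$, and that $P_1$ starts at $1$.**

## 6. The positroid variety of a pair

Let $V_l=\operatorname{span}(v_i:i\in P_l)$. The group $L=\prod_l\mathrm{GL}(p_l)$ acts by changing the bases of the $V_l$. Multiply $i\mapsto i+k$ on both sides by permutations that preserve the runs, and let $f$ be the longest element of the resulting double coset. All elements of this coset are bounded, because $p_l<k$. Put $\Pi=\Pi_f$.

**Lemma 6.1.** *There are a compatible set $Z_\Pi$ in the Grassmannian and an isomorphism*
$$\Pi\times(\mathbb C^*)^{\ell(f)}\longrightarrow\{\text{frozen variables and elements of }Z_\Pi\text{ are nonzero}\},\qquad (v,c)\mapsto v\cdot g(c),$$
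*with $g(c)\in L$. Up to units, it identifies the clusters of $\Pi$ with the clusters containing $Z_\Pi$. Both $\Delta_I$ and $\Delta_J$ are compatible with $Z_\Pi$.*

*Proof.* One reaches $f$ by length-increasing left or right multiplications by simple transpositions inside runs. Each step removes a bridge from a plabic graph. Adding the bridge back adds $c$ times one column to an adjacent column of the same run [MS, §9].

The weight torus of the larger graph is that of the smaller graph times $\mathbb C^*$. At most one face becomes internal; call its variable $y$. By (P2), every old internal face has the same $\hat y$ and the same rescaling subgroup in both tori. So its two variables differ by a monomial in $y$ and the frozen variables. This persists under mutation at the old faces, and identifies the two cluster algebras once $y$ is frozen.

Rescaling $c$ changes $\hat y_y$ and no other $\hat y$. The functions $\Delta_I$ and $\Delta_J$ do not depend on $c$, so they are compatible with $y$ by (C4). Now induct. ∎

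Thus $\mathbf d(I,J)$ may be computed on $\Pi$. Moreover $\mathbb C[\Pi]$ is factorial, as the Plücker ring is, and its cluster variables are prime.

### Ribbons

Both $f$ and $f^{-1}$ decrease on each run, and $|f(P_l)\cap P_{l'}|=|(P_l+k)\cap P_{l'}|$ modulo $2k$. This number $w$ is symmetric in $l$ and $l'$. If $w>0$, then $f$ exchanges two intervals $A\subset P_l$ and $C\subset P_{l'}$ of size $w$, reversing their order. We call $(A,C)$ a *ribbon* and picture it as $w$ parallel chords.

The ribbons correspond to the arcs into which the ends of the runs cut $\mathbb Z/k$. So there are $m$ of them. Counting inversions, we get
$$\sum_{\text{ribbons}}w=k,\qquad \ell(f)=\sum_lp_l(p_l-1)-\sum_{\text{ribbons}}w(w-1). \tag{6.1}$$

Fix a ribbon, and write the circle as four consecutive arcs $A,B,C,D$. The chords crossing the ribbon are those that avoid $P_l\cup P_{l'}$. Their number is
$$W=w+k-p_l-p_{l'} . \tag{6.2}$$
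Let $b,d$ be the total lengths of the runs between $P_l$ and $P_{l'}$ on the two sides. Then $w=\min(p_l,p_{l'},k-b,k-d)$ and $W=\min(b,d,k-p_l,k-p_{l'})$. In particular, $W=0$ exactly when the runs are adjacent, and any two non-adjacent runs with $p_l+p_{l'}\ge k$ carry a ribbon.

Assume $W\ge1$ until the end of Section 7. Put $U_A=\operatorname{span}(v_a:a\in A)$, and define $U_C$ likewise.

**Lemma 6.2.** *We have $U_A=V_l\cap(V_{l+1}+\dots+V_{l'})\cap(V_{l'}+\dots+V_{l-1})$. The vectors of $P_l\setminus A$ lie in the span of the runs other than $P_l$ and $P_{l'}$.*

*Proof.* The space $V_l\cap(V_{l+1}+\dots+V_j)$ is spanned by the $v_i$ with $i\in P_l$ and $f(i)\le\max P_j$. These indices form a final segment of $P_l$, and their vectors lie in the space by downward induction. Conversely, the first index occurring in a vector of the space satisfies the inequality. The lemma follows from this statement and its mirror image. ∎

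Let $B_0\subset B$ and $D_0\subset D$ consist of the ends of the crossing chords. Let $E$ consist of the earlier ends of the chords inside $B$ and of those inside $D$. The necklace sets at the starts of $A,B,C,D$ are
$$E\cup A\cup B_0,\quad E\cup B_0\cup C,\quad E\cup C\cup D_0,\quad E\cup D_0\cup A .$$
Define isomorphisms $M\colon U_A\to U_C$ and $N\colon U_C\to U_A$ by
$$a-Ma\in\operatorname{span}(v_i:i\in B),\qquad c-Nc\in\operatorname{span}(v_i:i\in D).$$
These two spans lie in the spans of $E\cup B_0$ and $E\cup D_0$ respectively, so $\det M$ and $\det N$ are units. Put $X=NM$.

By Lemma 6.2, the linear maps $M,N,X$ depend only on the subspaces $V_1,\dots,V_{2u}$. By the definition of $f$, the map $M$ takes the flag of final segments of $A$ to the flag of initial segments of $C$, and similarly for $N$.

For $a+b+c+d=w+W$, let $K(a,b,c,d)$ be the union of $E$ with the final segments of $A,B_0,C,D_0$ of sizes $a,b,c,d$. Its *level* is $a+c-w$. The *pyramid* $\mathcal K$ consists of those sets of level at least $0$ for which $a=w$, $c=w$, $b=0$ or $d=0$. Its sets of level $0$ form the *ring*.

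Up to loops and coloops, the ring is the necklace of the variety $\Pi$ attached to four intervals of sizes $w,W,w,W$. A direct count gives
$$|\mathcal K|=2wW+w+W+1, \tag{6.3}$$
which is the dimension of that variety.

**Lemma 6.3.** *Every $K(a,b,c,d)$ is admissible, and $\mathcal K$ is weakly separated.*

*Proof.* Let $K=K(a,b,c,d)$.

For $j\in A$, the set $\Gamma_j$ consists of $E$, $A_{\ge j}$, $B_0$ and a final segment of $C$. So $\Gamma_j\setminus K$ and $K\setminus\Gamma_j$ are separated at the start of $K\cap C$.

For $j\in B$, we have $\Gamma_j\setminus K\subset B_{\ge j}\cup C\cup(D_0\setminus K)$ and $K\setminus\Gamma_j\subset(D_0\cap K)\cup A\cup B_{<j}$. The cases $j\in C$ and $j\in D$ are symmetric.

If two sets $K(\cdot)$ are not weakly separated, then one of them has strictly smaller $a,c$ and strictly larger $b,d$ than the other. That set is not in $\mathcal K$. ∎

**Lemma 6.4.** *If $w\le W$, then $X$ has simple spectrum at a generic point. If $w=W$, put $K^+=K(w,0,w,0)$ and $K^-=K(0,w,0,w)$. Then $\det(1-X)\doteq\Delta_{K^+}\Delta_{K^-}$.*

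*Proof.* The ring is admissible, so its positroid variety lies in the closure of $\Pi$, and $M,N$ extend to it. The first assertion of Lemma 6.1 uses only that the intervals have length less than half the circle. So this variety contains a generic quadruple of subspaces of dimensions $w,W,w,W$ in $\mathbb C^{w+W}$. Every invertible $X$ arises from a quadruple: realize it in $\mathbb C^{2w}$, and add a common summand to the second and fourth subspaces. This proves the first claim.

For the second, work modulo $\operatorname{span}E$. Let $\iota$ project $U_A$ to $\operatorname{span}B_0$ along $U_C$, and let $\pi$ project $\operatorname{span}B_0$ to $U_A$ along $\operatorname{span}D_0$. Then $1-X=\pi\iota$, with $\det\iota\doteq\Delta_{K^+}$ and $\det\pi\doteq\Delta_{K^-}$. ∎

**Lemma 6.5.** *The following statements hold modulo the action of $\mathfrak{gl}(V)$.*

*(a) The Hamiltonian field of a matrix entry of $M$ or $N$ has regular coefficients. It moves the vectors of $A$ inside $U_A$, moves those of $C$ inside $U_C$, and fixes the others.*

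*(b) If $\lambda$ is a simple eigenvalue of $X$, then $\partial_\lambda$ acts on $U_A$ and $U_C$ as $-2$ times the spectral projectors of $NM$ and $MN$ for $\lambda$.*

*Proof.* Take a relation $\sum\mu_bv_b=0$ and a covector $\alpha\in V^*$. By (P3), the linear form $\delta v\mapsto\sum\mu_b\,\alpha(\delta v_b)$ has Hamiltonian vector
$$\delta v_j=-2\alpha(v_j)\,S_j,\qquad S_j=\tfrac12\mu_jv_j+\sum_{b<j}\mu_bv_b .$$
Starting the partial sums elsewhere on the circle adds an element of $\mathfrak{gl}(V)$.

For $a\in U_A$, take the relation that expresses $a-Ma$ through $B$, and let $\alpha$ vanish on $B$. Differentiating the relation shows that the form is $\alpha(\delta M\,a)$. Start the sums at $A$. Then $S_j\in U_A$ for $j\in A$, $S_j\in U_C$ for $j\in C$, and $S_j=0$ for $j\in D$. The relation and $\alpha$ can be chosen regularly by using the basis $E\cup B_0\cup C$. This proves (a) for $M$, and the case of $N$ is symmetric.

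For (b), let $Xa=\lambda a$. Choose $\alpha$ vanishing on $B$ and $\alpha'$ vanishing on $D$, so that both restrict on $U_A$ to the left eigenvector with $\alpha(a)=1$. Then $\alpha'=\lambda\alpha$ on $U_C$. The form $d\log\lambda$ is the sum of the forms attached to $(a-Ma,\alpha)$ and $(\lambda^{-1}Ma-a,\alpha')$. Their partial sums are complementary. They add up to $\delta v_j=-2\alpha(v_j)a$ on $A$ and $\delta v_j=-2\alpha(v_j)Ma$ on $C$. ∎

## 7. Galleries

We now construct cluster variables from a ribbon. Put $r=\min(w,W)$.

If $w\le W$, let $U=U_A$ and start with $Z=\varnothing$. If $w>W$, start with $Z$ consisting of the pyramid variables of level $W$, and let $U=U_A/U_0$ with $U_0=U_A\cap U_C$. In this case $\dim U_0=w-W$ on $\Pi_Z$. Indeed, $U_0\supset V_l\cap V_{l'}$ by Lemma 6.2, and $\dim(U_A+U_C)\ge w+W$ there. In both cases $\dim U=r$.

A *flag* is a sequence of nowhere vanishing decomposable elements $F_i\in\Lambda^iU$, for $0\le i\le r$, each dividing the next. A *coflag* $G$ is such a sequence in $U^*$, except that its entries need only be generically nonzero. All entries are regular on $\Pi_Z$ and are taken up to units.

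A *step of type $i$*, for $0<i<r$, changes only the $i$th entry:
$$F_{i-1}\wedge a\ \rightsquigarrow\ F_{i-1}\wedge a',\qquad\text{where }F_{i-1}\wedge a\wedge a'\doteq F_{i+1}.$$
A *gallery* is a sequence of pairs $(F,G)$ that is periodic up to $(F,G)\mapsto(X^{-1}F,GX)$. Consecutive pairs differ by a step in $F$, a step in $G$, or a change of $G_0$ or $G_r$.

A *chamber* of level $i$ is a maximal stretch on which $F_i$ and $G_i$ are unchanged. Its *minor* is $\langle F_i,G_i\rangle$. A gallery is *good* if the following two conditions hold up to units.

* Its minors lie in a single extended cluster containing $Z$.
* Each chamber of level $0<i<r$ gives a cluster variable outside $Z$, and no other chamber in its period gives the same variable.

**Lemma 7.1.** *There is a good gallery whose minors come from $\mathcal K$ and include all sets of $\mathcal K$ of levels $0<i<r$. One period has $2(w-i)$ steps of type $i$ in $F$, and $2(W-i)$ in $G$.*

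*Proof.* Write $[\,\cdot\,]$ for the determinant with $E$ adjoined. Let $R$ be a union of final segments of $B_0$ and $D_0$ with $|R|=W-i$. For $\varphi\in\Lambda^iU$, put
$$\gamma_R(\varphi)=[\varphi\wedge C\wedge R],\qquad\gamma'_R(\varphi)=[A\wedge M\varphi\wedge R].$$
Substituting $a=Ma+(a-Ma)$ gives $\gamma'_R\doteq\gamma_R$ for $R\subset B_0$. Likewise $\gamma'_R\doteq\gamma_RX$ for $R\subset D_0$. Let $\gamma_B,\gamma_D,\gamma'_B,\gamma'_D$ be the coflags with all $R$ contained in $B_0$ or all contained in $D_0$.

Pass from $\gamma_B$ to $\gamma_D$ in rounds. In each round, for $i=0,1,\dots$ in turn, trade one element of $B_0$ for one of $D_0$ whenever this is possible. The sets $R$ remain nested, and there are $W-i$ steps of type $i$. Do the same for $\gamma'$.

Let $F^A$ and $F^C$ be the flags of final segments. The sets $K(a,W,w-a,0)$ are frozen, so there is a basis $e_1,\dots,e_w$ of $U_A$ whose initial and final segments give $F^A$ and $M^{-1}F^C$. The products $e_j\wedge e_{j+1}\wedge\dots\wedge e_{j'}$ join these two flags by steps of types
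$$(1,\dots,w-1)(1,\dots,w-2)\cdots(1). \tag{7.1}$$
If $w>W$, we discard the entries above level $W$. For $R\subset B_0$, the same substitution gives
$$\gamma_R(e_{w-c+1}\wedge\dots\wedge e_a)\doteq\Delta_{K(a,|R|,c,0)} .$$
Join $F^C$ to $N^{-1}F^A$ in the same way. One period of the gallery is
$$(F^A,\gamma_D)\to(F^A,\gamma_B)\to(M^{-1}F^C,\gamma'_B)\to(M^{-1}F^C,\gamma'_D)\to(X^{-1}F^A,\gamma_DX).$$
Its four parts give the sets of $\mathcal K$ with $c=w$, $d=0$, $a=w$ and $b=0$, respectively. It is good by Lemma 6.3 and (P1). ∎

The following moves are applied periodically. We write $\langle\,\cdot\,\rangle$ for pairing with $G$, and in (B) and (R) we suppress the factor $F_{i-1}$.

**(S)** Interchange an $F$-step and an adjacent change of $G$. A minor changes only if both are steps of the same type $i$. In that case
$$\langle F_i,G_i\rangle\langle F'_i,G'_i\rangle-\langle F'_i,G_i\rangle\langle F_i,G'_i\rangle\doteq\langle F_{i-1},G_{i-1}\rangle\langle F_{i+1},G_{i+1}\rangle .$$

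**(B)** Commute two $F$-steps of distant types, or pass between the types $(i,i+1,i)$ and $(i+1,i,i+1)$. In the latter case there are vectors with $a\wedge a'\wedge a''\doteq F_{i+2}$ such that both sides contain the entries $a$, $a''$, $a\wedge a'$ and $a'\wedge a''$. The remaining entry is $a'$ on one side and $a\wedge a''$ on the other, and
$$\langle a'\rangle\langle a\wedge a''\rangle=\langle a\rangle\langle a'\wedge a''\rangle+\langle a''\rangle\langle a\wedge a'\rangle .$$

**(R)** Replace two consecutive steps $a\rightsquigarrow a'\rightsquigarrow a''$ of type $i$ by one step. With determinants taken relative to $F_{i+1}$,
$$\langle a'\rangle\det(a,a'')=\langle a\rangle\det(a',a'')+\langle a''\rangle\det(a,a').$$
The two determinants on the right are units. Adjoin $\det(a,a'')$ to $Z$.

In each identity the new function is regular, so Lemma 4.1 shows that the move is a mutation. Its hypotheses hold because every type occurs both in $F$ and in $G$, which makes the chambers involved distinct. The one exception is (S) when type $i$ occurs only twice. This happens only for $w=W$, and then the minor of level $i+1$ has exponent one.

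Hence **the moves preserve good galleries, and each move (R) adds one cluster variable to $Z$.**

**Lemma 7.2.** *Let $w\le W$. After moves that include exactly $(w-1)^2$ moves (R), each type occurs once in $F$, and some flag has the form*
$$F_i\doteq\xi\wedge X\xi\wedge\dots\wedge X^{i-1}\xi\qquad(1\le i\le w). \tag{7.2}$$

*Proof.* By (S), we may treat the types of the $F$-steps as a cyclic word. Moves (B) and (R) turn any word into any reduced word of its Demazure product. They preserve the set of letters that occur.

Suppose that the cyclic word is $1,2,\dots,i-1$ followed by a word in letters at least $i$. Rewrite the latter as $\omega'\,i\,\omega''$, where $\omega'$ and $\omega''$ have letters greater than $i$. Commuting $\omega'$ to the front and rotating gives $1,\dots,i,\omega''\omega'$. By induction we reach $1,\dots,w-1$, and by symmetry we can also reach its reverse. The length falls from $w(w-1)$ to $w-1$.

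Choose the order so that some $F$ is joined to $XF$ by types $1,\dots,w-1$. Then (7.2) follows by induction on $i$, with $\xi=F_1$. ∎

We call the resulting $(w-1)^2$ elements of $Z$ the *ribbon variables*.

**Lemma 7.3.** *Consider ribbons with $w\le W$.*

*(a) Ribbon variables of different ribbons are compatible.*

*(b) Suppose that $\Delta_K$ is a cluster variable of $\Pi$ up to a unit, and that $K$ contains or avoids each of $A$ and $C$. Then $\Delta_K$ is compatible with the ribbon variables.*

*(c) If in addition $w=W$ and $K$ contains exactly one of $A$ and $C$, then $\Delta_K$ Poisson commutes with the eigenvalues of $X$ and is compatible with $\Delta_{K^+}$.*

*Proof.* The flags are built from the entries of $M$ and $N$, dividing only by units. So the Hamiltonian fields of the functions $\det(a,a'')$ have the form described in Lemma 6.5(a). The ribbon variables are Laurent monomials in these functions and the frozen variables.

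Such a field fixes the maps $M,N$ of every other ribbon, and it multiplies $\Delta_K$ by a regular function. Lemma 4.2 gives (a) and (b).

For (c), choose a necklace set $\Gamma$ with the same intersection with $A\cup C$ as $K$. Such a field annihilates $\Delta_K/\Delta_\Gamma$. The frozen variable $\Delta_\Gamma$ commutes with the eigenvalues, since they are invariant under rescaling the $v_i$. So $\Delta_K$ commutes with the eigenvalues, and hence with $\det(1-X)$. Apply Lemmas 6.4 and 4.2. ∎

## 8. Description of the elements of $\{\Delta_I,\Delta_J\}^\perp$

In this section and the next, the pair is reduced and $u\ge3$. A tight pair then consists of a run of $I$ and a run of $J$. Two disjoint tight pairs would exhaust the circle, so all tight pairs share one run.

**Lemma 8.1.** *Let $z\in\{\Delta_I,\Delta_J\}^\perp$ in $\mathrm{Gr}(k,2k)$. Suppose that $z$ is not $\Delta_K$ for a set $K$ which is the union of a tight pair or the complement of such a union. Then, in any cluster containing $z$, no $L$-semi-invariant polynomial has $z$ in its denominator.*

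*Proof.* Let $Y$ be the module of $z$. By rigidity, $\operatorname{End}\bar Y=\operatorname{End}Y/t$, and this ring is local. So $\bar Y$ consists of $q$ copies of one word $\sigma$, of some period $rn$, with $rk$ ones per period. If $\sigma$ is the word of a set $K$, then $z=\Delta_K$, by comparing weights. In particular $\sigma$ is not the word of $I$ or of $J$.

*The shape of $\sigma$.* By (4.1), the letters at which $\sigma$ differs from $I$ form $2r$ constant blocks per period. So there is a periodic word $\alpha$ with $2r$ changes that agrees with $\sigma$ wherever $\sigma$ differs from $I$. Choose $\beta$ for $J$ in the same way.

Call a position *mixed* if $\alpha\ne\beta$ there. At an unmixed position $\sigma=\alpha=\beta$. At a mixed position, $(\alpha,\beta)$ is $(0,1)$ in $I$ and $(1,0)$ in $J$. If two adjacent mixed positions lie in different runs, insert a dummy unmixed position between them. This leaves the numbers of changes of $\alpha$ and $\beta$ as they were.

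An *event* is a maximal mixed interval, or a change between two adjacent unmixed positions. Each mixed interval lies in one run. Each event uses two of the $4r$ changes, so there are $2r$ events. Call an event a *blip* if it has the same letter on both sides.

*Some event is not a blip.* Otherwise all unmixed letters are equal. Say they are $0$; the other case is complementary. A blip in $I$ uses two changes of $\beta$, and a blip in $J$ uses two changes of $\alpha$. So there are $r$ blips of each kind.

There are $rk$ ones, and $p_i+p_j\le k$. Hence every blip is a whole run of ones, and any two runs of opposite kinds that carry blips are tight. So the blips of one kind all lie in a single run. Let $K$ be the union of that run and one run carrying a blip of the other kind. Then $\sigma-K$ is positive only on fewer than $r$ blips, so it has fewer than $2r$ sign changes. By (4.1), $\sigma$ is the word of $K$. This case was excluded.

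*Vanishing of Ext.* By (M3), the semi-invariants are spanned by characters $\Psi_{Y'}$ that have a constant degree $\mu_l$ in the vectors of each run, and whose words contain no $01$ inside a run. Since the degrees are constant, the words contain no $10$ inside a run either. So they are constant on each occurrence of a run. Put $s=\operatorname{rk}Y'$.

On a cycle $(\sigma,\tau)$, let $\gamma=\alpha$ at unmixed positions and $\gamma=1-\tau$ at mixed positions. Then $\gamma=\sigma$ wherever $\sigma\ne\tau$. Moreover $\gamma$ changes at least twice, because some event is not a blip. So the contribution of the cycle to $\dim\operatorname{Hom}$ is at most half the number of changes of $\gamma$, even when $\sigma=\tau$.

An event that is not a blip gives one change of $\gamma$. A blip gives two changes if $\tau$ there equals the letter surrounding the blip, and none otherwise. Each event in $P_l$ meets $s$ letters of $\bar Y'$, of which $\mu_l$ are ones. Therefore
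$$\dim\operatorname{Hom}(\bar Y,\bar Y')\le q(rs+\Sigma),\qquad \Sigma=\sum_{\text{blips}}\pm\Big(\mu_l-\frac s2\Big),$$
with signs that do not depend on $Y'$.

By (4.1), $\Sigma\ge0$. The automorphism $\Delta_K\mapsto\Delta_{[2k]\setminus K}$ produces a semi-invariant with degrees $s-\mu_l$, so also $\Sigma\le0$. Hence $\operatorname{Ext}^1(Y,Y')=0$.

By (M2), $\Psi_{Y'}$ is a monomial times a polynomial free of $\hat y_z$. If it had a pole in $z$, Laurentness after mutation at $z$ would force its leading coefficient to be divisible by $1+\hat y_z$. This is impossible because the $\hat y$'s are independent. ∎

Regard a matrix as a representation of the quiver with arrows $\mathbb C^{p_l}\to V$. Its dimension vector is $\mathbf a=(k;p)$. Stability is meant in the sense of [Ki]. A stable representation has only scalar automorphisms, and semi-invariants separate its orbit from all others.

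**Lemma 8.2.** *A generic matrix is stable. Outside a set of codimension two, every matrix with $\Delta_I\Delta_J\ne0$ is stable for some weight.*

*Proof.* Suppose $\Delta_I\Delta_J\ne0$, and take a subrepresentation of dimension $\mathbf b=(k';p')$. The $p'_l$ sum to at most $k'$ over the runs of $I$, and likewise over those of $J$. So the matrix is semistable for the weight $\sum p'_l-2k'$. Call the subrepresentation *critical* if this weight vanishes on it. Then $p'$ is a sum of $k'$ pairs, each consisting of a run of $I$ and a run of $J$. The same holds for the quotient, of dimension $\mathbf c=(k'';p'')$.

Put $g(\mathbf b,\mathbf c)=k'k''-\sum p'_lp''_l$. The subspaces depend on $k'k''+\sum p'_lp''_l$ parameters and impose $2k'k''$ linear conditions. So the matrices with such a subrepresentation have codimension at least $g=g(\mathbf b,\mathbf c)$.

Since the pair is reduced, $g(\mathbf b,\mathbf a)\ge0$ and $g(\mathbf c,\mathbf a)\ge0$. That is, $g\ge-g(\mathbf b,\mathbf b)$ and $g\ge-g(\mathbf c,\mathbf c)$. Hence
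$$\sum_l(k''p'_l-k'p''_l)^2=-k''^2g(\mathbf b,\mathbf b)-k'^2g(\mathbf c,\mathbf c)+2k'k''g\le k^2g .$$
So $g\ge1$ unless $\mathbf b$ is proportional to $\mathbf a$.

In the proportional case, $g$ is a positive multiple of $g(\mathbf a_0,\mathbf a_0)$, where $\mathbf a_0=(k_0;p^0)$ is the primitive vector proportional to $\mathbf a$. This number is the sum of $k_0-p^0_i-p^0_j$ over the pairs making up $p^0$. At least two of these pairs avoid the common run of the tight pairs, because $u\ge3$. So $g\ge2$. This proves generic stability.

Two distinct proper nonzero critical subrepresentations give either a direct sum or a three-step filtration. A direct sum has codimension at least $2g\ge2$. A filtration with factors $\mathbf b_i$ has codimension at least $\frac12\sum_ig(\mathbf b_i,\mathbf a-\mathbf b_i)>1$. So outside codimension two there is at most one such subrepresentation, and its dimension is not proportional to $\mathbf a$. A small change of the weight then makes the matrix stable. ∎

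## 9. Proof of Theorem 3.4 for reduced pairs

### 9.1. Plan of the proof

By (6.2), every ribbon has $w\le W$, with equality for exactly $h$ ribbons. Let $Z$ consist of all ribbon variables, together with the variable $\Delta_{K^+}$ of each of these $h$ ribbons.

**Lemma 9.1.** *The set $Z$ is a compatible subset of $\{\Delta_I,\Delta_J\}^\perp$ on $\Pi$, of size $\sum(w-1)^2+h$.*

**Lemma 9.2.** *The set $Z$ is maximal.*

A generic point of $\Pi$ is stable, so its positroid is connected. Therefore $\Pi$ has $2k$ frozen variables and rank $(k-1)^2-\ell(f)$. Given the two lemmas, Corollary 3.2 and (6.1) yield
$$\mathbf d(I,J)=(k-1)^2-\sum_lp_l(p_l-1)+\sum_{\text{ribbons}}(w-1)-h=k^2+k+1-\sum_lp_l^2-m-h .$$

### Proof of Lemma 9.1

Compatibility follows from Lemma 7.3, applied to $I$, to $J$, and to the sets $K^+$ of the other ribbons. Two tight ribbons share a run and so do not cross. Thus the set $K^+$ of one contains exactly one end interval of the other, as part (c) requires.

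It remains to show that the listed variables are distinct. By Lemma 6.5(b), $\Delta_{K^+}$ does not commute with the eigenvalues of its own $X$. All the other listed variables do.

Suppose $z$ were a ribbon variable of two ribbons. The generic stabilizer in $L$ is scalar, so Lemma 6.5(a) for both ribbons would make $\partial_z$ tangent to the rescalings of the $v_i$. This contradicts $\partial_z\hat y_z\ne0$. ∎

### Proof of Lemma 9.2

Suppose that $z\notin Z$ is compatible with $Z$, $\Delta_I$ and $\Delta_J$. Choose a cluster $T\supset Z\cup\{z\}$ of $\Pi$. Let $\mathcal P$ be the ring of Laurent polynomials in the extended cluster that have no $z$ in the denominator.

*Step 1: semi-invariants restrict to elements of $\mathcal P$.* By Lemmas 6.1 and 8.1, we need only exclude the exceptional variables of Lemma 8.1. For adjacent tight runs these are frozen.

Let $K=P_l\cup P_{l'}$ be a non-adjacent tight pair. If $\Delta_K=0$, then $U_A\cap U_C\ne0$ by Lemma 6.2, so $\Delta_{K^+}=0$. If the complementary minor vanishes, the same lemma shows that the vectors of $B\cup D$ do not span $V$, so $\Delta_{K^-}=0$. An exceptional $z$ would therefore be $\Delta_{K^+}$ or $\Delta_{K^-}$ on $\Pi$. The first lies in $Z$, and the second is incompatible with the first.

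*Step 2: $z$ divides the discriminant of some $X$.* Let $z'$ be the mutation of $z$ in $T$. After the other variables of $T$ are inverted, $\mathbb C[\Pi]$ is generated over their Laurent ring by $z$ and $z'$, subject only to the exchange relation [BFZ, Lemma 4.1]. So a dense subset of $\{z=0\}$ is covered by affine lines with coordinate $z'$, along which $\mathcal P$ is constant.

Take a generic such line. By Lemma 8.2 it contains a stable point, and by Step 1 it lies in one orbit. The stabilizer is $\mathbb C^*$, so the line lifts to the group. We may thus represent it by polynomial vectors $v_i(z')$ for which all the spaces $V_l$ are constant. Then the spaces $U_A,U_C$ and the maps $M,N$ of every ribbon are constant. All units are constant too, being polynomials without zeros.

Suppose every $X$ has simple spectrum on the line. By (7.2) with $i=w$, the product of the coordinates of $\xi$ in an eigenbasis of $X$ never vanishes. So each coordinate is constant, and hence so are all flags of the final gallery.

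Now undo the moves. Move (B) replaces a subspace by a sum or an intersection of other subspaces. The entry removed by (R) is a combination of its two neighbors with unit coefficients. So $F^A$ and $F^C$ are constant.

The flags of initial segments, $NF^C$ and $MF^A$, are then constant as well. So each $v_i$ spans a constant line, and since it never vanishes, it is constant. This contradicts the fact that $z'$ varies. Thus some $X$ has a repeated eigenvalue along $\{z=0\}$.

*Step 3: a contradiction.* Pull the coefficients of the characteristic polynomial of this $X$, and its discriminant, back to the Grassmannian. They become $L$-invariant rational functions, so their irreducible factors are semi-invariants. Their denominators involve only $Z_\Pi$ and frozen variables. By Step 1, the coefficients lie in $\mathcal P$ and the discriminant lies in $z\mathcal P$.

Extend the $z$-adic valuation $\nu$ of $\mathcal P$ to a splitting field. Since $\det X$ is a unit, all eigenvalues have valuation $0$. They are distinct by Lemma 6.4, and two of them satisfy $\nu(\lambda/\lambda'-1)>0$.

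The derivations $x\,\partial/\partial x$, for $x$ in the extended cluster, do not decrease $\nu$, as one sees on Puiseux series in $z$. The bracket has constant coefficients with respect to these derivations. Hence
$$\nu(\partial_{\lambda/\lambda'}\varphi)>\nu(\varphi)\qquad\text{for all }\varphi\ne0 .$$
So $\partial_{\lambda/\lambda'}$ has no nonzero eigenvalue.

By Lemma 6.5(b), however, this derivation generates a $\mathbb C^*$-action that rescales two eigencomponents of the vectors of $A$ and $C$. The action is nontrivial because the generic stabilizer is scalar. Decomposing the functions $\Delta_K/\Delta_{E\cup A\cup B_0}$ into weight components gives an eigenfunction with a nonzero eigenvalue. This is a contradiction. ∎

## 10. Non-reduced pairs and four runs

### 10.1. End of the proof of Theorem 3.4

It suffices to show that one shortening in Definition 3.3 preserves $\mathbf d$. The two runs carry a ribbon with $w-W=e$. Deleting $e$ antipodal pairs narrows this ribbon to width $W$ and changes no other width. Primes will denote the objects of the shortened pair.

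If $W=0$, the chords of the ribbon are connected components of the positroid, each consisting of two parallel vectors. Deleting them changes neither the clusters nor, up to units, $\Delta_I$ and $\Delta_J$. This case also applies when $u=2$. Now let $W\ge1$.

*A cluster of $\Pi'$.* Extend $\mathcal K$ to a maximal collection $\mathcal K\sqcup\mathcal O$ for $\Pi$. By (6.3), the sets of $\mathcal O$ lie outside the ring in the corresponding plabic graph.

The strands of the ribbon begin and end where the ring coincides with the necklace. They cannot cross the rest of the ring, along which the intersection of the labels with $A\cup C$ is locally constant. So they stay inside the ring. Hence every set of $\mathcal O$ meets $A\cup C$ in exactly $A$ or exactly $C$. Replace these intervals by $A'$ and $C'$ to obtain $\mathcal O'$.

The collection $\mathcal K'\cup\mathcal O'$ is admissible and weakly separated. To compare a set of $\mathcal O'$ with $K'(a,b,c,d)$, use one of $K(a+e,b,c,d)$ and $K(a,b,c+e,d)$ that lies in $\mathcal K$. Up to repetitions, the sign pattern of the new difference is a subsequence of the old one. All other comparisons are unchanged.

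By (6.1) and (6.3),
$$|\mathcal K|-|\mathcal K'|=2We+e=\dim\Pi-\dim\Pi' .$$
So $\mathcal K'\cup\mathcal O'$ is an extended cluster $T'$ of $\Pi'$.

*A map to $\Pi'$.* Take the gallery of Lemma 7.1 for $\Pi$. Use (B) and (R) to shorten each of its two stretches of $F$-steps to the word (7.1) for $W$. This mutates $\mathcal K\cup\mathcal O$ to a cluster $T\supset Z$.

A chain of steps with this reduced word joins opposite flags. So on $\Pi_Z$ we can choose a basis of $U_A/U_0$ with final flag $F^A$ and initial flag $NF^C$, and a basis of $U_C/U_0$ with final flag $F^C$ and initial flag $MF^A$. Project all other vectors to $V/U_0$.

The permutation of the resulting matrix is pointwise at most $f'$. It has the same rank as $f'$, so it equals $f'$. We obtain a regular map $\psi\colon\Pi_Z\to\Pi'$.

A chain of steps with a reduced word is determined by its ends. Hence the initial gallery of $\Pi'$ pulls back to our shortened gallery. Up to units, $\psi^*$ therefore sends the cluster variables of $T'$ other than $\Delta_{K'^+}$ to those of $T\setminus Z$. It sends $\Delta_{K'^+}$ to a unit, and $\Delta_{I'},\Delta_{J'}$ to $\Delta_I,\Delta_J$.

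*Comparison.* By Lemma 7.3(c), we may freeze $\Delta_{K'^+}$ without changing $\mathbf d(I',J')$. The incompatible variables $\Delta_{I'}$ and $\Delta_{J'}$ then belong to one connected component of the mutable quiver. By (4.1), the group $\operatorname{Ext}^1$ between their modules has dimension at least $u-1\ge2$. So they are not an exchange pair, and the component has more than one vertex.

Every vertex of the component thus has a mutable neighbor joined to it by a single arrow. By Lemma 4.1, its exchange relation pulls back to the corresponding exchange relation of $T$, with the same $\hat y$ up to inversion. So the component is also a component of the quiver of $T\setminus Z$, possibly reversed, and $\psi^*$ matches all their cluster variables up to units. Corollary 3.2 gives $\mathbf d(I,J)=\mathbf d(I',J')$. ∎

### 10.2. Proof of Theorem 3.5

For four runs, every shortening has $W=0$, and the reduced pair has four runs of length $p$. The case $p=1$ is the three-term Plücker relation, so let $p\ge2$.

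Take $A=P_1$ and $C=P_3$. Then $w=W=p$, $K^+=I$ and $K^-=J$. By (6.3), the pyramid is an extended cluster of $\Pi$, and its ring is frozen.

Let $\iota\colon V_1\to V_2$ and $\pi\colon V_2\to V_1$ be as in Lemma 6.4. We have $a\equiv\iota a$ modulo $V_3$ and $Ma\equiv-\iota a$ modulo $V_1$. So all coflags of the gallery are pullbacks under $\iota$ of flags in $V_2^*$. Also $\iota X=(1-\iota\pi)\iota$. Hence (B) and (R) can be applied to the coflags too, with the same justification.

Apply Lemma 7.2 to both $F$ and $G$, and use (S) to group the $F$-steps together. We obtain (7.2), and also $G_i\doteq\gamma\wedge\gamma X\wedge\dots\wedge\gamma X^{i-1}$ for a covector $\gamma$. Put
$$c_j=\gamma(X^j\xi),\qquad H_i^j=\det(c_{j+a+b})_{0\le a,b<i}.$$
Up to units, the resulting cluster is
$$T_0=Z\cup\{H_i^0,H_i^1:1\le i<p\}\cup\{H_p^0\},\qquad H_p^0\doteq\Delta_I .$$

*Upper bound.* Define $\tilde H_i^j$ to be $\Delta_J$ times the same Hankel determinant of the numbers $\tilde c_j=\gamma((1-X)^{-1}X^j\xi)$. We have $\iota(1-X)^{-1}=\pi^{-1}$ and $\det\pi\doteq\Delta_J$. So the $\tilde H_i^j$ are regular on $\Pi_Z$, the $\tilde H_p^j$ are units, and $\tilde H_0^j=\Delta_J$.

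Since $c_j=\tilde c_j-\tilde c_{j+1}$, the three-term determinant identities give
$$H_i^0\,\tilde H_{i-1}^1=\tilde H_i^0H_{i-1}^1-\tilde H_i^1H_{i-1}^0,\qquad H_i^1\,\tilde H_i^0=H_i^0\tilde H_i^1-H_{i-1}^1\tilde H_{i+1}^0 .$$
These are the identities of (B) and (S) for the bilinear form $(s^a,s^b)\mapsto\tilde c_{a+b}$ on polynomials in $s$. The subspaces are those of polynomials of bounded degree, multiplied by $1$, $s$, $1-s$ or $s(1-s)$.

By Lemma 4.1, they are the exchange relations of the successive mutations
$$H_p^0\to\tilde H_{p-1}^1,\qquad\text{and then}\qquad H_i^1\to\tilde H_i^0,\quad H_i^0\to\tilde H_{i-1}^1\qquad(i=p-1,\dots,1).$$
This sequence has length $2p-1$ and ends in a cluster $T_1\ni\Delta_J$. So $\mathbf D(I,J)\le2p-1$ and $Z\subset\{\Delta_I,\Delta_J\}^\perp$.

Each vertex outside $Z$ is mutated exactly once, so each new variable has the variable it replaces in its denominator. Hence $T_0\cap T_1=Z$.

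*Lower bound.* Let $z$ be compatible with $Z$, $\Delta_I$ and $\Delta_J$. Then $\det(1-X)\doteq\Delta_I\Delta_J$ is an eigenfunction of $\partial_z$.

The derivation $\partial_{\Delta_I/\Delta_J}$ commutes with $\partial_z$. By Lemma 6.5(b), it multiplies all eigenvalues $\lambda_a$ of $X$ by the same nonzero constant. So it separates the elementary symmetric functions of the $\lambda_a$ occurring in $\det(1-X)$. These therefore have the same $\partial_z$-eigenvalue as the constant term, namely $0$. Thus the $\mathbb C^*$-action generated by $\partial_z$ on $\{z\ne0\}$ fixes every $\lambda_a$.

Write $c_j=\sum_a\rho_a\lambda_a^j$. Then
$$H_p^0=\prod_a\rho_a\prod_{a<b}(\lambda_a-\lambda_b)^2 .$$
Consider the locus in $\Pi_Z$ where $z$, $\Delta_I$ and the discriminant are nonzero, and its cover obtained by ordering the eigenvalues. The action lifts to this cover, and the $\rho_a$ are invertible functions on it. Hence they are weight vectors.

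Their weights are equal, because the Galois group permutes them transitively. Indeed, $H_p^1/H_p^0=\det X$ is a primitive monomial in the frozen variables. So $c_0,\dots,c_{2p-1}$ are algebraically independent, and $\mathbb C(\Pi)$ is purely transcendental over the field they generate. The characteristic polynomial of $X$ is therefore generic.

It follows that all $c_j$ and $\tilde c_j$ have the same weight. So every variable of $T_0$ and of $T_1$ is an eigenfunction of $\partial_z$. By Lemma 4.2 and (C1), $z\in T_0\cap T_1=Z$. Thus $Z$ is maximal, and Corollary 3.2 gives
$$2p-1=\mathbf d(I,J)\le\mathbf D(I,J)\le2p-1 .\qquad ∎$$
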